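\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\cB}{\mathcal B}

\title{Infinitely many stability islands in the anisotropic Kepler problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The planar anisotropic Kepler problem is the Hamiltonian system
\[
H=\frac{u^2}{2\mu}+\frac{v^2}{2}-\frac1{\sqrt{x^2+y^2}} .
\]
Gutzwiller conjectured that, for mass ratio $\mu>9/8$ and negative energy, every
trajectory is determined by its binary code and every periodic orbit is unstable.
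So far the evidence against the conjecture has been numerical. We disprove it on an
explicit interval. For every $\mu\in[6/5,3/2]$ there are infinitely many elliptic
periodic orbits. For almost every such $\mu$ they lie in infinitely many disjoint
stability islands, so that the flow is not ergodic.

The proof rests on an asymptotic formula, valid for all $\mu>9/8$, for the
multipliers of a sequence of near-collision orbits. It uses no numerical
integration. As an application, we find arbitrarily many elliptic orbits in
anisotropic $N$-centre problems at slightly negative energy.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the stable motions of the anisotropic Kepler problem. The problem
models an electron bound to a donor impurity in a semiconductor, and since the work of
Gutzwiller \cite{G73,G77,Gbook} it has been a standard example of chaos in classical and
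quantum mechanics. It is also the simplest of the limit systems that govern the
anisotropic $N$-centre problem at slightly negative energy, for which Barutello,
Canneori and Terracini \cite{BCT} constructed a symbolic dynamics. Results of that kind
produce at least one trajectory for each sequence of symbols. They leave open whether
the symbols determine the trajectory, and whether the whole energy shell is chaotic.

Let $q=(x,y)$ be the position, $P=(u,v)$ the momentum and $r=|q|$. Given the mass ratio
$\mu>1$, we put
\[
a=\frac1\mu,\qquad k=1-a,\qquad \kappa=\mu-1 .
\]
The Hamiltonian $H=\frac12(au^2+v^2)-1/r$ has the equations of motion
\begin{equation}\label{eq:motion}
\dot x=au,\qquad \dot y=v,\qquad \dot u=-\frac{x}{r^3},\qquad \dot v=-\frac{y}{r^3}.
\end{equation}
By homogeneity all negative energy shells are equivalent, and we work on
$\mathcal E=\{H=-1/2\}$. A trajectory that is not contained in the \emph{heavy axis}
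$\{y=0\}$ can only cross it transversally.

\begin{definition}
The \emph{code} of a trajectory is the sequence of the signs of $x$ at its consecutive
crossings of the heavy axis. The \emph{Gutzwiller map} $\mathfrak R$ is the first return
map to $\mathcal E\cap\{y=0\}$, where $(x,0,u,v)$ and $(x,0,u,-v)$ are identified. It is
analytic and area-preserving where it is defined. The \emph{trace} of a periodic orbit
of $\mathfrak R$ of minimal period $n$ is the trace of $d\mathfrak R^n$ at one of its
points. The orbit is \emph{elliptic} if its trace lies in $(-2,2)$.
\end{definition}

For $\mu>9/8$, the existence of trajectories with prescribed code was obtained by
Gutzwiller \cite{G77} and Devaney \cite{Dev}; see also \cite{CL}. Gutzwiller conjectured
that the correspondence is one-to-one and that all periodic orbits are unstable
\cite{G73,G77}. Our main result shows that on a whole interval of mass ratios both
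statements fail for infinitely many codes. We denote by $w_j$ the periodic code that
repeats one sign $-$ followed by $2j$ signs $+$.

\begin{theorem}\label{thm:main}
There exists $j_0$ with the following properties.
\begin{itemize}
\item[$(i)$] For every $\mu\in[6/5,3/2]$ and every $j\ge j_0$, the shell $\mathcal E$
contains an elliptic collision-free periodic orbit $\gamma_j$ with code $w_j$.
\item[$(ii)$] For almost every $\mu\in[6/5,3/2]$, all these orbits are orbitally stable.
They have pairwise disjoint open invariant neighbourhoods $\mathcal U_j\subset\mathcal E$.
Every trajectory in $\mathcal U_j$ is collision-free and has code $w_j$, and
$\mathcal U_j$ contains a set of positive Liouville measure filled by invariant tori.
In particular, the flow on $\mathcal E$ is neither ergodic nor topologically transitive.
\item[$(iii)$] For all but countably many $\mu\in[6/5,3/2]$, each code $w_j$ with
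$j\ge j_0$ is shared by infinitely many trajectories.
\end{itemize}
\end{theorem}

The orbits $\gamma_j$ exist for all $\mu>9/8$, and their stability for large $j$ is
governed by a formula with two factors. The first one is explicit:
\begin{equation}\label{eq:K}
K(\mu)=\frac12-\frac{\Omega}{\sinh\pi\Omega},\qquad \Omega=\sqrt{2\mu-\frac94}.
\end{equation}
The second one, $\cB(\mu)$, is a number attached to a single trajectory of zero energy.
It is defined in \eqref{eq:calB}.

\begin{theorem}\label{thm:trace}
Let $I\subset(9/8,\infty)$ be a compact interval. For every sufficiently large $j$, the
shell $\mathcal E$ contains a collision-free periodic brake orbit $\gamma_j$ with code
$w_j$ that depends analytically on $\mu\in I$. Its trace $T_j(\mu)$ satisfies
\[
\lim_{j\to\infty}T_j(\mu)=4K(\mu)\cB(\mu)-2,\qquad\text{uniformly on } I .
\]
\end{theorem}

Let us return to the setting of \cite{BCT}. There one considers $\ddot q=\nabla V(q)$
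with $V(q)=\sum_{i=1}^NV_i(q-c_i)$, where each $V_i\in C^2(\R^2\setminus\{0\})$ is
positive and homogeneous of degree $-\alpha_i$. Let $W^0$ be the sum of the $V_i$ with
smallest $\alpha_i$. After a linear change of $x$, system \eqref{eq:motion} is the
one-centre problem with potential $V_\mu=(x^2/\mu+y^2)^{-1/2}$.

\begin{corollary}\label{cor:N}
Let $\mu\in[6/5,3/2]$ lie outside the countable set of Theorem \ref{thm:main}$(iii)$,
and assume that $W^0$ is a positive multiple of $V_\mu$. For any positions of the
centres and any $n$, there exists $h_n>0$ such that every energy shell of level
$-h\in(-h_n,0)$ contains at least $n$ collision-free periodic orbits whose non-trivial
multipliers are non-real and of modulus one.
\end{corollary}

The potential $V_\mu$ has two non-degenerate minimal central configurations. Thus, for
$N\geq2$, the symbolic dynamics of \cite{BCT} coexists with more and more linearly
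stable motions as the energy approaches zero.

Let us compare these statements with what is known. Numerical counterexamples to
Gutzwiller's conjecture go back to Broucke \cite{Br}, who found two stable periodic
orbits. Up to a reflection, the shorter one has code $w_1$. Contopoulos and Harsoula
\cite{CH} found further stable orbits numerically. Shimada, Sumiya and Kubo \cite{SSK}
studied the bifurcations that create such orbits, and computed that the one with code
$w_1$ appears when $\mu$ drops below $1.747$. We know of no earlier proof that the
planar problem with $\mu>1$ has a stable periodic orbit or fails to be ergodic. Nor do
we know of a result giving an infinite sequence of islands with distinct codes over an
interval of parameters. The rigorous literature on the planar anisotropic problems
\cite{Dev,CL,BCT,BC} is mostly devoted to the existence of trajectories.

The interval $[6/5,3/2]$ is the one that our estimates reach, and we do not claim that
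it is optimal. We do not treat Broucke's orbit itself. We also prove nothing about the
conjecture for large mass ratios, such as those of silicon and germanium, where the
computations in \cite{SSK} support it.

The use of momentum space and of the virial, as well as the role of the value $9/8$, come
from \cite{G77}. A similar mechanism, in which a scale-invariant limit produces infinite
families of periodic orbits, is familiar from saddle-centre loops \cite{GR}. For Floquet
asymptotics near collision in other problems of Celestial Mechanics, see \cite{HW}.

\subsection{Outline of the proof}
The orbit $\gamma_j$ crosses the negative heavy axis orthogonally, very close to the
centre. It then travels outwards, oscillating about the positive heavy axis, until it
stops and retraces its path.

In Section \ref{sec:scaling} we rescale the energy to zero and express the trace through
Wronskians of a scalar Jacobi equation.

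In Section \ref{sec:outer} we show that along the heavy axis this equation is an
integrable perturbation of a P\"oschl--Teller equation. This yields the factor $K$.

In Section \ref{sec:inner} we study the passage near the centre and estimate $\cB$. This
is the main part of the proof.

In Section \ref{sec:glue} we match the two regimes and prove Theorem \ref{thm:trace}.

In Section \ref{sec:islands} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:N}.

\section{Rescaling and the Jacobi equation}\label{sec:scaling}

The change $(q,P,t)\mapsto(\lambda q,\lambda^{-1/2}P,\lambda^{3/2}t)$ maps solutions to
solutions and divides the energy by $\lambda$. For $\ve\in[0,1)$ we consider the solution
$X_\ve$ with
\begin{equation}\label{eq:data}
x(0)=-\tfrac12,\qquad y(0)=u(0)=0,\qquad v(0)=\sqrt{4-\ve^2}.
\end{equation}
Its energy is $-\ve^2/2$, so that
\begin{equation}\label{eq:energy}
\frac2r=\ve^2+au^2+v^2 .
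\end{equation}
If $\ve>0$, the rescaling with $\lambda=\ve^2$ brings it to $\mathcal E$.

Let $\theta$ be the polar angle of $q$. We write $c=\cos\theta$, $s=\sin\theta$,
$\mathbf e=(c,s)$ and $\mathbf n=(s,-c)$.

\begin{lemma}\label{lem:jacobi}
Let $(\delta q,\delta P)$ solve the variational equation of \eqref{eq:motion} with
$\delta H=0$, and put
\[
\eta=\mathbf n\cdot\delta P,\qquad
\chi=-\mathbf n\cdot\delta q+r^3\dot\theta\,\mathbf e\cdot\delta P .
\]
Then $\xi=(\eta,\chi)$ gives linear coordinates on the tangent space of the energy shell
modulo the flow direction, and
\begin{equation}\label{eq:J}
\dot\eta=\frac{\chi}{r^3},\qquad \dot\chi=-(1-ks^2)\,\eta .
\end{equation}
\end{lemma}

\begin{proof}
We have $\dot{\mathbf n}=\dot\theta\mathbf e$, $\dot{\mathbf e}=-\dot\theta\mathbf n$ and
$\delta\dot P=-r^{-3}(\delta q-3(\mathbf e\cdot\delta q)\mathbf e)$. This gives the first
equation. With $\Lambda=\operatorname{diag}(a,1)$ it also gives
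\[
\dot\chi=\dot\theta\,\mathbf e\cdot\delta q-\mathbf n\cdot\Lambda\delta P
+(r^3\dot\theta)^{\displaystyle\cdot}\,\mathbf e\cdot\delta P-r^3\dot\theta^2\eta .
\]
The condition $\delta H=0$ reads
$\mathbf e\cdot\delta q=-r^2(\dot r\,\mathbf e\cdot\delta P-r\dot\theta\eta)$. Moreover
$r(r^2\dot\theta)^{\displaystyle\cdot}=-ksc$ and
$\mathbf n\cdot\Lambda\delta P=(1-ks^2)\eta-ksc\,\mathbf e\cdot\delta P$. The second
equation follows by substitution.

Both $\eta$ and $\chi$ vanish on the flow direction. Conversely, if $\eta=\chi=0$, we can
subtract a multiple of that direction to get $\delta P=0$. Then
$\mathbf n\cdot\delta q=0$, and $\delta H=0$ gives $\mathbf e\cdot\delta q=0$.
\end{proof}

The Wronskian $[\xi_1,\xi_2]=\eta_1\chi_2-\chi_1\eta_2$ of two solutions of \eqref{eq:J}
is constant. The pair
\[
D=(v,-y)
\]
solves \eqref{eq:J} with the term $ks^2$ removed. Hence, for every solution $\xi$ of
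\eqref{eq:J},
\begin{equation}\label{eq:Bdot}
\frac{d}{dt}[D,\xi]=ks^2v\,\eta .
\end{equation}
Along $X_\ve$, let $\xi_e$ and $\xi_o$ be the solutions with $\xi_e(0)=(2,0)$ and
$\xi_o(0)=(0,\frac12)$. Note that $[\xi_e,\xi_o]=1$.

\begin{lemma}\label{lem:trace}
Suppose that $u=v=0$ along $X_\ve$ at some time $t_*>0$. Then $X_\ve$ is periodic. Let
$\xi_d$ and $\xi_n$ solve \eqref{eq:J} with $\xi_d(t_*)=D(t_*)$ and $\xi_n(t_*)=(1,0)$.
The derivative of the iterate of $\mathfrak R$ corresponding to the time $2t_*$ has trace
\begin{equation}\label{eq:trace}
4\,\frac{[\xi_e,\xi_n]\,[\xi_d,\xi_o]}{[\xi_d,\xi_n]}-2 .
\end{equation}
\end{lemma}

\begin{proof}
The flow $\Phi^t$ is reversed by $R_0(x,y,u,v)=(x,-y,-u,v)$ and by
$R_1(x,y,u,v)=(x,y,-u,-v)$. They fix $X_\ve(0)$ and $X_\ve(t_*)$ respectively, so $X_\ve$
has period $4t_*$. Since $R_0R_1$ is the reflection used to define $\mathfrak R$, the
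iterate in question is induced by
\[
R_0R_1\Phi^{2t_*}=R_0\circ(\Phi^{-t_*}R_1\Phi^{t_*}).
\]
On $(\eta,\chi)$ the maps $R_0$ and $R_1$ act as $\operatorname{diag}(1,-1)$ and
$\operatorname{diag}(-1,1)$. Thus the derivative is the product of two involutions. The
first fixes $\xi_e$ and reverses $\xi_o$. The second equals $2\Pi-\mathrm{Id}$, where
$\Pi\xi=[\xi,\xi_n]\,\xi_d/[\xi_d,\xi_n]$. The trace of the product is $4\Pi_{ee}-2$,
where $\Pi_{ee}=[\Pi\xi_e,\xi_o]$. This is \eqref{eq:trace}.
\end{proof}

\section{Outer dynamics}\label{sec:outer}

In this section $\mu$ ranges in a compact interval $I\subset(9/8,\infty)$, and the
constants depend only on $I$. We consider a solution of energy $-\ve^2/2\le0$ in the
region $x>0$, $u\geq0$, where $u$ decreases. Put
\[
N=\sqrt{\ve^2+au^2},\qquad w=\frac vN,\qquad b=\frac1{1+w^2},
\qquad\text{so that}\qquad r=\frac{2b}{N^2}.
\]
If $\ve>0$, define $z\geq0$ by $N=\ve\cosh z$ and let $\sigma(z)=\tanh z$. If $\ve=0$, let
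$z=\log N$ and $\sigma\equiv1$. In both cases $dN/dz=\sigma N$ and
$\dot z=-\sqrt a\,c/(r^2N)$. In the variables
\[
Z(\xi)=\Big(N^{-3/2}\eta,\ \frac{N^{3/2}\chi}{2\sqrt a}\Big),
\]
which multiply all Wronskians by the same constant, system \eqref{eq:J} becomes
\begin{equation}\label{eq:Z}
\frac{dZ}{dz}=\begin{pmatrix}-\frac32\sigma&-\dfrac1{bc}\\[2mm]
2\mu\,\dfrac{b^2(1-ks^2)}{c}&\frac32\sigma\end{pmatrix}Z .
\end{equation}
The vector
\begin{equation}\label{eq:ZD}
Z(D)=N^{-1/2}\big(w,\,-\sqrt\mu\,bs\big)
\end{equation}
solves the same system without the term $ks^2$. Both coefficient matrices differ by
$O(w^2+s^2)$ from that of the \emph{model system}
\begin{equation}\label{eq:model}
\frac{dZ}{dz}=\begin{pmatrix}-\frac32\sigma&-1\\2\mu&\frac32\sigma\end{pmatrix}Z .
\end{equation}
We call $\mathbf A$ this matrix when $\sigma=1$. It satisfies
$\mathbf A^2=-\Omega^2\,\mathrm{Id}$. When $\sigma=\tanh z$, the first component of a
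solution of \eqref{eq:model} satisfies the P\"oschl--Teller equation
\begin{equation}\label{eq:PT}
Z_1''+\Big(\Omega^2+\frac{15}{4\cosh^2z}\Big)Z_1=0 .
\end{equation}
In both cases all the transition matrices of \eqref{eq:model} are uniformly bounded.

\begin{lemma}\label{lem:tail}
There exist $\rho_0,C>0$ with the following property. Suppose that at a time $T$ we have
$x>0$, $u>0$ and $\rho:=|w|+|s|\le\rho_0$. If $\ve>0$, the solution reaches $u=0$ at a
first time $t_*<\infty$. If $\ve=0$, it is defined with $u>0$ up to $t_*=\infty$. Between
$T$ and $t_*$ we have $x>0$ and
\begin{equation}\label{eq:decay}
|w|+|s|\le C\rho\sqrt{N/N(T)} .
\end{equation}
Moreover, on this interval the transition matrices of \eqref{eq:Z}, with or without the
term $ks^2$, differ from those of \eqref{eq:model} by at most $C\rho^2$.
\end{lemma}

\begin{proof}
Consider a maximal interval on which $|w|+|s|\le C_1\rho\sqrt{N/N(T)}$, with $C_1$ to be
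chosen. If $C_1\rho$ is small, then $c\geq1/2$ there. Since $\int N\,dz\le N(T)$, the
perturbation of the matrix in \eqref{eq:model} has $L^1$ norm $O(C_1^2\rho^2)$. By
variation of constants, the same bound holds for the perturbation of the transition
matrices. In particular $|Z(D)|\le C_2|Z(D)(T)|$, with $C_2$ independent of $C_1$ once
$C_1\rho$ is small. By \eqref{eq:ZD}, this improves the assumed bound if $C_1$ is chosen
large and then $\rho_0$ small. So the bound holds on the whole range of $z$. Finally,
$|dt/dz|$ is comparable to $N^{-3}$, which gives the statements on $t_*$.
\end{proof}

\begin{lemma}\label{lem:PT}
Let $Z^d$ and $Z^n$ be non-zero solutions of \eqref{eq:model} with $\sigma=\tanh z$, such
that $Z^d_1(0)=0$ and $Z^n_2(0)=0$. After multiplying $Z^n$ by a non-zero constant,
\[
Z^n(z)=\big(\mathbf A+\tfrac12-K(\mu)\big)Z^d(z)+o(1)\,|Z^d(z)|
\qquad\text{as } z\to+\infty,
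\]
uniformly for $\mu\in I$.
\end{lemma}

\begin{proof}
The functions $Z_1^n$ and $Z_1^d$ are an even and an odd solution of \eqref{eq:PT}. Put
$\omega=\Omega/2$. Up to constant factors, they are (see \cite[Problem 39]{Fl})
\[
\cosh^{5/2}\!z\ {}_2F_1\big(\tfrac54+i\omega,\tfrac54-i\omega;\tfrac12;-\sinh^2z\big),
\qquad
\cosh^{5/2}\!z\,\sinh z\ {}_2F_1\big(\tfrac74+i\omega,\tfrac74-i\omega;\tfrac32;-\sinh^2z\big).
\]
By the connection formula at infinity, they are asymptotic to
$2\operatorname{Re}\big(C_n(e^z/2)^{i\Omega}\big)$ and
$2\operatorname{Re}\big(C_d(e^z/2)^{i\Omega}\big)$, where
\[
C_n=\frac{\Gamma(\frac12)\Gamma(i\Omega)}{\Gamma(\frac54+i\omega)\Gamma(-\frac34+i\omega)},
\qquad
C_d=\frac{\Gamma(\frac32)\Gamma(i\Omega)}{\Gamma(\frac74+i\omega)\Gamma(-\frac14+i\omega)} .
\]
Euler's reflection formula gives
\[
g:=\arg\frac{C_n}{C_d}
=\arg\frac{\sin\pi(\frac54+i\omega)}{\sin\pi(\frac74+i\omega)}
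=2\arctan(\tanh\pi\omega),
\]
so $\tan g=\sinh\pi\Omega$. Since $\cos(\Omega z+g)$ is proportional to
$(\partial_z+\Omega\cot g)\cos\Omega z$, and $\Omega\cot g=\frac12-K$, the claim follows.
\end{proof}

\section{Inner dynamics}\label{sec:inner}

This section deals with the zero-energy solution $X_0$, for $\mu>9/8$. Along it we set
\[
B(t)=[D,\xi_o],\qquad \beta(t)=[D,\xi_e],
\]
so that $B(0)=1$. We shall see that the limit
\begin{equation}\label{eq:calB}
\cB(\mu)=\lim_{t\to\infty}B(t)
\end{equation}
exists, and then we shall estimate it.

\subsection{The virial as a time variable}
Write $P=|P|(\sin\psi,\cos\psi)$ and $q=r(-\cos\vt,\sin\vt)$, with $\psi(0)=\vt(0)=0$.
Put
\[
S=xu+yv,\qquad M=yu-xv,\qquad \ell=r^2\dot\vt=ayu-xv,\qquad L=r|P|,\qquad A=\vt-\psi .
\]
Then $S=L\sin A$ and $M=L\cos A$. By \eqref{eq:energy} we have
$r|P|^2=2/(1-k\sin^2\psi)$, that is,
\begin{equation}\label{eq:r}
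r=\tfrac12L^2(1-k\sin^2\psi).
\end{equation}
Moreover $\dot S=1/r$, $\dot M=kuv$ and $\dot\psi=M/(rL^2)$. Therefore
\begin{equation}\label{eq:S}
\frac{d\psi}{dS}=\frac{M}{S^2+M^2},\qquad
\frac{dM}{dS}=F(\psi):=\frac{k\sin2\psi}{1-k\sin^2\psi},\qquad \psi(0)=0,\quad M(0)=1 .
\end{equation}
The solution exists for all $S\geq0$, so $X_0$ is collision-free and defined for all
$t\geq0$.

The rescaling preserves the zero-energy shell. Hence $(\delta q,\delta P)=(-2q,P)$ solves
the variational equation modulo the flow direction. Comparing the values at $t=0$, we get
\begin{equation}\label{eq:xie}
\xi_e=\big(us-vc,\ (xv-ayu)S\big)=\Big(\frac Mr,\,-\ell S\Big),\qquad
\beta=sM-v\ell S .
\end{equation}

\subsection{The first arc}
While $\psi<\pi/2$, both $M$ and $\psi$ increase. So does $\psi-A$, because
\begin{equation}\label{eq:delta}
\frac{d(\psi-A)}{d\psi}=F\tan A .
\end{equation}
Suppose that $\psi<\pi/2$ forever. Then $A$ stays away from $\pi/2$, and $M$ is comparable
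to $S$ for large $S$, since $F$ is bounded. By \eqref{eq:S}, $\psi$ is then unbounded, a
contradiction. So there is a first time $t_1$ at which $\psi=\pi/2$. We put
\[
\Delta=\tfrac\pi2-A(t_1)\in(0,\tfrac\pi2).
\]

\begin{lemma}\label{lem:Delta}
We have $\Delta^{3/2}\le0.6355\,\kappa\,(1-0.3k)$. In particular, if $\kappa\le1/2$, then
\begin{equation}\label{eq:num}
\Delta\le0.4341,\qquad E_0:=-\log\cos\Delta\le0.195\,\kappa,\qquad
\tan^2\Delta\le0.43\,\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Let $d=\psi-A$ and $\omega=\pi/2-\psi$. By convexity,
\[
\cot A=\tan(\omega+d)\ge\frac{\sin\omega\cos\omega+d}{\cos^2\omega}
\ge\frac{2\sqrt{d\sin\omega\cos\omega}}{\cos^2\omega},
\]
and also
\[
F=\frac{2\kappa\sin\omega\cos\omega}{1+\kappa\sin^2\omega}
\le2\kappa\sin\omega\cos\omega\,(1-k\sin^2\omega).
\]
Hence \eqref{eq:delta} gives
\[
\tfrac23\Delta^{3/2}\le\kappa\int_0^{\pi/2}\sin^{1/2}\!\omega\,\cos^{5/2}\!\omega\,
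(1-k\sin^2\omega)\,d\omega
=\frac{\Gamma(\frac34)\Gamma(\frac74)}{2\,\Gamma(\frac52)}\,\kappa\,(1-0.3k).
\]
The constant equals $0.42360\ldots$. The resulting bound for $\Delta^2/\kappa$ increases
with $\kappa\in(0,\frac12]$. The ratios $E_0/\Delta^2$ and $\tan^2\Delta/\Delta^2$
increase with $\Delta$. So it is enough to check \eqref{eq:num} at $\kappa=\frac12$, where
the bound is $\Delta\leq0.4341$.
\end{proof}

\begin{lemma}\label{lem:top}
We have $1\le B(t_1)\le1+\dfrac4k(\kappa-\log\mu)$.
\end{lemma}

\begin{proof}
On $(0,t_1)$ the quantities $u,v,y,M$ are positive. Write $\xi_o=(\eta,\chi)$. The first
component $M/r$ of $\xi_e$ is positive and $[\xi_e,\xi_o]=1$, so $r\eta/M$ increases.
Hence $\eta>0$, and \eqref{eq:Bdot} gives the lower bound.

\emph{Step 1: $\eta\le u$.} We have $(u\chi+x\eta)^{\displaystyle\cdot}=-kc^2u\eta\le0$,
and $u\chi+x\eta$ vanishes at $t=0$. Therefore
$(\eta/u)^{\displaystyle\cdot}=(u\chi+x\eta)/(r^3u^2)\le0$. Finally, $\eta/u\to1$ as
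$t\to0$.

\emph{Step 2: $s\le u$.} While $x\le0$ we have $\ell=aM-kxv>0$, and afterwards
$\dot\ell=kxy/r^3>0$. So $\ell>0$, and $\vt$ increases within $(0,\pi)$. By \eqref{eq:r},
$d\log r/dS=(2S+MF)/L^2>0$, so $r$ increases too. In terms of $s=\sin\vt$,
\[
du=\frac{ds}{\ell},\qquad d\Big(\frac{\ell^2}{2}\Big)=-krs\,ds .
\]
Let $\ell_+(s)$ and $\ell_-(s)$ be the values of $\ell$ on the parts $\vt\le\pi/2$ and
$\vt\geq\pi/2$. Then $\ell_+\le\ell(0)=1$. Also $\ell_-\ge\ell_+$, because at equal $s$
the radius is larger on the second part. On the first part,
$u=\int_0^sds/\ell_+\geq s$. On the second one,
\[
u=\int_0^s\frac{ds}{\ell_+}+\int_s^1\Big(\frac1{\ell_+}-\frac1{\ell_-}\Big)ds\ge s .
\]

\emph{Step 3.} We have $d\log M/d\psi=FL^2/M^2\ge F$, so $M\ge(1-k\sin^2\psi)^{-1}$.
Using \eqref{eq:Bdot} and $dt=rL^2d\psi/M$, we obtain
\[
B(t_1)-1\le k\int_0^{t_1}u^3v\,dt
=\int_0^{\pi/2}\frac{8k\sin^3\psi\cos\psi}{M(1-k\sin^2\psi)^3}\,d\psi
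\le\int_0^1\frac{4k\zeta\,d\zeta}{(1-k\zeta)^2}=\frac4k(\kappa-\log\mu).\qedhere
\]
\end{proof}

The last integral increases with $k$. Hence
\begin{equation}\label{eq:Btop}
B(t_1)\le2.135\quad\text{if }\mu\le3/2,\qquad\qquad B(t_1)\le1.262\quad\text{if }\mu=1.126 .
\end{equation}

\subsection{The spiral}
For $t\ge t_1$ we use the time $\tau=\log S$, whose derivatives are denoted by primes, and
the variables
\[
\vp=\psi-\frac\pi2,\qquad p=\tan\vp,\qquad m=\frac MS .
\]
System \eqref{eq:S} becomes autonomous:
\begin{equation}\label{eq:aut}
\vp'=\frac m{1+m^2},\qquad m'=-m-f,\qquad\text{where}\quad
f=\nu p,\quad \nu=\frac{2\kappa}{1+\mu p^2}.
\end{equation}
It starts from $(\vp,m)=(0,\tan\Delta)$. Let $W(\vp)=\log(1+\kappa\sin^2\vp)$, so that
$f=dW/d\vp$. The function $E=\frac12\log(1+m^2)+W(\vp)$ starts from $E_0$ and satisfies
$E'=-m^2/(1+m^2)$.

\begin{lemma}\label{lem:spiral}
We have $|\vp|\le\Delta$, and $(\vp,m)$ spirals to $(0,0)$. Moreover,
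\begin{equation}\label{eq:int}
\int\frac{m^2}{1+m^2}\,d\tau=E_0,\qquad \int\frac{\vp f}{1+m^2}\,d\tau\le E_0 .
\end{equation}
If $\kappa\le1/2$, then $W(\vp)\le E_0/2$ always, and $E\le E_0/2$ after the first zero
of $m$.
\end{lemma}

\begin{proof}
Let $\alpha=\arctan m$. While $m>0$, we have $d\alpha/d\vp=-(1+f/m)\le-1$. There is no
equilibrium with $0<\vp<\pi/2$, so $m$ vanishes at some $\vp_1\in(0,\Delta]$. Afterwards
$E\le W(\vp_1)$, hence $|\vp|\le\vp_1$. By LaSalle's principle the orbit tends to the
origin. The linearisation there is $\vp''+\vp'+2\kappa\vp=0$, which is a focus because
$\kappa>1/8$.

The first formula in \eqref{eq:int} is the integral of $E'$. For the second, integrate
\[
\Big(\vp\alpha+\frac{\vp^2}{2}\Big)'=\frac{\alpha m-\vp f}{1+m^2}
\]
and use $\alpha m\le m^2$.

Let $\kappa\le1/2$. By \eqref{eq:num}, $f$ increases on $[0,\Delta]$. Thus $\alpha$ is a
concave function of $\vp\in[0,\vp_1]$ before the first zero of $m$. Since $dE/d\vp=-m$,
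\[
E_0-W(\vp_1)=\int_0^{\vp_1}m\,d\vp\ge\int_0^{\vp_1}\alpha\,d\vp
\ge\tfrac12\Delta\vp_1\ge\kappa\vp_1^2\ge W(\vp_1).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:X0}
Along $X_0$, for $t>0$, we have $u>0$, and $x>0$ at every zero of $y$. The function $v$
has infinitely many zeros. As $t\to\infty$, $c\to1$ and $|w|+|s|\to0$. The limit
\eqref{eq:calB} exists. The last two convergences are locally uniform in $\mu$.
\end{corollary}

\begin{proof}
For $t>0$ both $\psi$ and $A$ lie in $(0,\pi)$. So $u>0$, and $y$ vanishes only at
$\vt=\pi$. Both angles tend to $\pi/2$, and $\psi$ crosses this value infinitely many
times. Hence Lemma \ref{lem:tail} applies from some time on. By compactness and
\eqref{eq:decay}, this time can be chosen locally uniformly in $\mu$. The vectors $Z(D)$
and $Z(\xi_o)$ are then bounded, so \eqref{eq:Bdot} gives $|dB/dz|=O(s^2)$. This is
integrable by \eqref{eq:decay}.
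\end{proof}

The next lemma reduces the study of $B$ to a scalar linear equation.

\begin{lemma}\label{lem:ODE}
Let $Q=m^2+mp+\nu p^2$ and $\lambda=\sqrt{1+m^2}\cos\vp$. For $t\ge t_1$ we have $Q>0$ and
\begin{equation}\label{eq:B}
B'=-\frac{(m-p)^2}{Q}\cdot\frac{f\,(Bm+\lambda p)}{1+m^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $L=S\sqrt{1+m^2}$ and $\cos A=m/\sqrt{1+m^2}$. It follows that
\[
s=\frac{(m-p)\cos\vp}{\sqrt{1+m^2}},\qquad
\ell=L(\cos A-ks\cos\vp),\qquad rv=-L\sin\vp,\qquad
kLv=-\frac{f}{\cos\vp}.
\]
Substitution in \eqref{eq:xie} gives
\[
\beta=\frac{S\,Q\cos\vp}{\sqrt{1+m^2}} .
\]
If $pm\ge0$, then $Q>0$. If $pm<0$, then $\dot\beta=ks^2vM/r\ge0$ by \eqref{eq:Bdot}. So
$\beta$ and $Q$ stay positive.

Any three vectors of the plane satisfy
$[D,\xi_e]\xi_o+[\xi_e,\xi_o]D+[\xi_o,D]\xi_e=0$. Hence the first component $\eta$ of
$\xi_o$ satisfies $\beta\eta=BM/r-v$. By \eqref{eq:Bdot} and $dt=Sr\,d\tau$,
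\[
B'=\frac{kSs^2v\,(BM-rv)}{\beta},
\]
and the formulas above turn this into \eqref{eq:B}.
\end{proof}

\begin{proposition}\label{prop:bounds}
For every $\mu\in[6/5,3/2]$ we have $0.02\le\cB(\mu)\le2.5$. Moreover
$\cB(3/2)\ge2/3$ and $\cB(1.126)\le1.32$.
\end{proposition}

\begin{proof}
Throughout, $\kappa\le1/2$. By \eqref{eq:num} and Lemma \ref{lem:spiral},
\[
\lambda\ge e^{-E_0}\geq0.907,\qquad \sqrt{1+m^2}\le1.11,\qquad |p|\le1.08|\vp|,\qquad
\nu_0:=\frac{2\kappa}{1+0.645\kappa}\le\nu\le2\kappa\leq1 .
\]
The case $pm<0$ occurs only after the first zero of $m$. Hence
\begin{equation}\label{eq:half}
\sqrt{1+m^2}\le1.05\ \text{ when } pm<0,\qquad\qquad
\int_{\{pm<0\}}\frac{m^2}{1+m^2}\,d\tau\le\frac{E_0}2 .
\end{equation}

Suppose first that $\kappa\in[1/5,1/2]$, so that $\nu_0>1/4$. Write
$m-p=(m+\frac p2)-\frac32p$ and $Q=(m+\frac p2)^2+(\nu-\frac14)p^2$. The Cauchy--Schwarz
inequality gives
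\[
(m-p)^2\le G(\nu)\,Q,\qquad G(\nu)=1+\frac9{4\nu-1}.
\]
Both $G(\nu)$ and $\nu G(\nu)$ decrease on $(\frac14,1]$, and $\nu G(\nu)\ge4$ there. The
functions
\[
\kappa G(\nu_0)=\kappa+\frac{9\kappa(1+0.645\kappa)}{7.355\kappa-1},\qquad
\kappa\nu_0G(\nu_0)=\kappa\nu_0+\frac{9\kappa}{4}
+\frac{9\kappa(1+0.645\kappa)}{4(7.355\kappa-1)}
\]
are convex in $\kappa$. Evaluating them at $1/5$ and $1/2$, we get
\begin{equation}\label{eq:G}
\kappa G(\nu_0)\le4.52,\qquad \kappa\nu_0G(\nu_0)\le2.06 .
\end{equation}

\emph{Upper bound.} Let $0<B\le2.5$. If $pm\ge0$, then $B'\le0$ by \eqref{eq:B}. If
$pm<0$, then
\begin{equation}\label{eq:up}
\frac{B'}B=\frac{(m-p)^2}{Q}\cdot\frac{\nu|p|\,(|m|-\lambda|p|/B)}{1+m^2}
\le\nu_0G(\nu_0)\,\frac{2.5}{4\cdot0.907}\cdot\frac{m^2}{1+m^2}.
\end{equation}
By \eqref{eq:num}, \eqref{eq:half} and \eqref{eq:G}, while $B$ stays in this range
$\log B$ grows by at most $0.69\cdot2.06\cdot0.0975<0.14$. Since
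$2.135\,e^{0.14}<2.5$, estimate \eqref{eq:Btop} shows that $B$ never reaches $2.5$.

\emph{Lower bound.} Let $0\le B\le1$. If $pm\ge0$, then $(m-p)^2\le Q/\nu$ and
$fm\le\frac12(fp+\nu m^2)$. Hence
\begin{equation}\label{eq:low1}
-(1+m^2)B'\le\frac{1.65}{\nu}\,\vp f+\frac{m^2}2 .
\end{equation}
If $pm<0$, then
\begin{equation}\label{eq:low2}
-(1+m^2)B'\le\frac{(m-p)^2}{Q}\,|f|\,\big(1.05|\sin\vp|-B|m|\big).
\end{equation}
In both cases $-(1+m^2)B'\le1.05\,G(\nu_0)\,\vp f+m^2/2$. By \eqref{eq:int}, while $B$
stays in $[0,1]$ it decreases by at most
\[
\big(1.05\,G(\nu_0)+\tfrac12\big)E_0\le0.195\,(1.05\cdot4.52+0.25)<0.98 .
\]
Since $B(t_1)\ge1$, we have $B\ge0.02$ for all later times.

\emph{The value $\mu=3/2$.} Here $W\le E_0/2$ gives $\sin^2\vp\le0.1$, so $\nu\ge6/7$.
Let $2/3\le B\le1$. When $pm<0$, put $R=|p/m|$, so that $|m|\geq|\sin\vp|/R$. The
right-hand side of \eqref{eq:low2} is then at most $2.8\,\vp f$, because
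\[
(1+R)^2\big(1.05R-\tfrac23\big)\le2.8\,R\,\big(1-R+\tfrac67R^2\big)\qquad\text{for } R\ge0 .
\]
Indeed, the difference of the two sides is a cubic whose minimum on $[0,\infty)$, attained
near $R=1.62$, exceeds $0.28$. Using also \eqref{eq:low1}, we see that $B$ decreases by at
most $3.3E_0<1/3$ while it stays in this range. Hence $B\ge2/3$.

\emph{The value $\mu=1.126$.} Here $E_0/2\le0.0123$, $\lambda\ge0.975$ and
$0.233\le\nu\le0.252$. Let $0<B\le1.4$. As before, $B'\leq0$ when $pm\geq0$. When $pm<0$,
the identity in \eqref{eq:up} reads
\[
\frac{B'}B=\nu R(1+R)^2\,\frac{1-\lambda R/B}{1-R+\nu R^2}\cdot\frac{m^2}{1+m^2}.
\]
Since $Q>0$, this is positive only if $R<1.437$. Moreover
$1-0.696R\le1.5\,(1-R+0.233R^2)$ for all $R$. Hence $B'/B\le3.3\,m^2/(1+m^2)$, and
\eqref{eq:Btop} gives $B\le1.262\,e^{0.041}<1.32$.
\end{proof}

\section{Matching the two regimes: proof of Theorem \ref{thm:trace}}\label{sec:glue}

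All the estimates in this section are uniform for $\mu\in I$. Fix a large time $T$, and
let $\rho$ be the supremum over $\mu\in I$ of $|w|+|s|$ along $X_0$ at time $T$. By
Corollary \ref{cor:X0}, $\rho\to0$ as $T\to\infty$.

For small $\ve>0$, the solution $X_\ve$ is close to $X_0$ on $[0,T]$. So Lemma
\ref{lem:tail} applies to it from time $T$ on. Therefore $u$ has a first positive zero
$t_*$, and $x>0$ at every zero of $y$ in $(0,t_*]$. Since $\dot u(t_*)\neq0$, the time
$t_*$ is analytic in $(\mu,\ve)$.

\subsection{The Wronskians}
Assume for the moment that $v(t_*)=0$. We evaluate the Wronskians of Lemma
\ref{lem:trace} at time $T$. Write $Z_D$ for $Z(D)$ at that time. Let $\mathcal O$ denote
any quantity of the form $O(\rho^2)+o(1)$, where $o(1)\to0$ as $\ve\to0$ with $T$ fixed.

We have $z(t_*)=0$, while $z(T)\to\infty$ as $\ve\to0$. Lemmas \ref{lem:tail} and
\ref{lem:PT} give, after multiplying $\xi_n$ by a constant,
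\begin{equation}\label{eq:match1}
Z(\xi_d)=Z_D+\mathcal O|Z_D|,\qquad
Z(\xi_n)=\big(\mathbf A+\tfrac12-K\big)Z_D+\mathcal O|Z_D| .
\end{equation}
Along $X_0$, formula \eqref{eq:xie} reads
\[
Z(\xi_e)=N^{-1/2}\Big(\sqrt\mu\,s-wc,\ \
2b^2\big(\sqrt\mu\,cw-s\big)\big(\sqrt\mu\,c+sw\big)\Big).
\]
Compare this with \eqref{eq:ZD}. By continuous dependence on $[0,T]$, along $X_\ve$ we get
\begin{equation}\label{eq:match2}
Z(\xi_e)=\big(\mathbf A+\tfrac12\big)Z_D+\mathcal O|Z_D| .
\end{equation}
The quadratic form $[Z,\mathbf AZ]=2\mu Z_1^2+3Z_1Z_2+Z_2^2$ is positive definite, since
$\mu>9/8$. Thus \eqref{eq:match1} and \eqref{eq:match2} imply, for $T$ large and $\ve$
small,
\begin{equation}\label{eq:ratio}
[\xi_d,\xi_e]\ne0,\qquad \frac{[\xi_e,\xi_n]}{[\xi_d,\xi_n]}=K+\mathcal O .
\end{equation}
Along $X_0$, the product $|Z(D)||Z(\xi_o)|$ is bounded for large times, by Lemma
\ref{lem:tail}. Therefore $[\xi_d,\xi_o]=B(T)+\mathcal O$. We now let first $\ve\to0$ and
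then $T\to\infty$. This shows that \eqref{eq:trace} tends to $4K\cB-2$ as $\ve\to0$ among
the parameters with $v(t_*)=0$.

\subsection{The periodic orbits}
Let $\Theta(t)$ be the continuous argument of $v+iy$ with $\Theta(0)=0$. It increases,
because $(v^2+y^2)\dot\Theta=v^2+y^2/r^3$. Put $\Theta_*(\mu,\ve)=\Theta(t_*)$. By
Corollary \ref{cor:X0} and continuous dependence, $\Theta_*\to\infty$ as $\ve\to0$.

If $\Theta_*=\pi/2+j\pi$, then $v(t_*)=0$ and $y$ has exactly $j$ zeros in $(0,t_*)$, all
with $x>0$. So $X_\ve$ is a periodic brake orbit with code $w_j$. The time $2t_*$
corresponds to its minimal period $2j+1$ under $\mathfrak R$.

At such a point, for small $\ve$, we have $\partial_\ve\Theta_*\ne0$. To see this, rescale
the family $X_\ve$ to $\mathcal E$. Its initial points form a regular curve in the fixed
set of $R_0$. Hence the derivative of the family is a non-zero multiple of $\xi_e$. If
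$\partial_\ve\Theta_*$ vanished, the momentum at time $t_*$ would be stationary in $\ve$.
Then the first component of $\xi_e(t_*)$ would vanish, which contradicts
$[\xi_d,\xi_e]\ne0$.

Fix a small $\ve_0>0$. For large $j$, the set
\[
\{(\mu,\ve)\in I\times(0,\ve_0]:\ \Theta_*=\pi/2+j\pi\}
\]
is compact, does not meet $\{\ve=\ve_0\}$, and projects onto $I$. It is locally an analytic
graph over $\mu$. So it is a finite covering of $I$, and it contains the graph of an
analytic function $\ve_j$ defined on $I$. Since $\Theta_*$ is bounded on compact sets,
$\ve_j\to0$ uniformly. We define $\gamma_j$ as the rescaling of $X_{\ve_j}$ to
$\mathcal E$. Its trace is analytic in $\mu$ and converges uniformly to $4K\cB-2$. This
proves Theorem \ref{thm:trace}. \qed

\section{Construction of the islands}\label{sec:islands}

We use two classical facts about a fixed point $z_0$ of an analytic area-preserving local
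diffeomorphism $g$ of the plane, with multipliers $e^{\pm2\pi i\omega}$.
\begin{itemize}
\item[(H)] If $\omega$ is Diophantine, then every neighbourhood of $z_0$ contains
invariant curves surrounding $z_0$ whose union has positive area. No twist condition is
needed. This is Herman's last geometric theorem \cite{FK}; see also \cite{Ru}.
\item[(LY)] If some neighbourhood of $z_0$ contains no complete orbit other than $z_0$,
then some iterate of $g$ has non-positive fixed point index at $z_0$. This is the
area-preserving case of a theorem of Le Calvez and Yoccoz \cite{LY}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Theorem \ref{thm:trace} with $I=[1.126,3/2]$, and put $T_\infty=4K\cB-2$. The
function $K$ is increasing, and
\[
0.18<K(1.126)<0.183,\qquad 0.385<K(3/2)<0.386 .
\]
By Proposition \ref{prop:bounds},
\[
-1.99<T_\infty<1.87\quad\text{on }[6/5,3/2],\qquad\qquad T_\infty(1.126)<-1<T_\infty(3/2).
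\]
Hence there exists $j_0$ such that, for $j\ge j_0$, the function $T_j$ takes values in
$(-2,2)$ on $[6/5,3/2]$ and is not constant on $I$. The first property is $(i)$.

Write $T_j=2\cos2\pi\omega_j$. Since $T_j$ is analytic and not constant, the preimage of a
null set is null, and the preimage of a countable set is countable. Therefore all the
numbers $\omega_j$, $j\ge j_0$, are Diophantine for almost every $\mu\in[6/5,3/2]$. They
are all irrational for $\mu$ outside a countable set.

Let $z_j$ be a point of $\gamma_j$ on the section. The crossings of $\gamma_j$ are
transversal and occur at $x\neq0$. So $z_j$ has a neighbourhood $\mathcal V_j$ such that
every complete orbit of $\mathfrak R^{2j+1}$ in $\mathcal V_j$ gives a collision-free
trajectory with code $w_j$.

If $\omega_j$ is Diophantine, (H) provides arbitrarily small invariant open discs around
$z_j$, each containing a set of positive area filled by invariant curves. Thus $\gamma_j$
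is orbitally stable. Choose such a disc in $\mathcal V_j$, and let $\mathcal U_j$ be the
union of the trajectories through it. These sets are open and invariant. They are pairwise
disjoint because the codes $w_j$ are distinct. This proves $(ii)$.

If $\omega_j$ is irrational, all the iterates of $\mathfrak R^{2j+1}$ have index $1$ at
$z_j$. By (LY), every neighbourhood of $z_j$ contains another complete orbit. This proves
$(iii)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:N}]
By assumption the smallest $\alpha_i$ equals $1$. As in \cite[Section 2]{BCT}, the problem
at energy $-h$ is equivalent to the problem at energy $-1$ with potential
\[
V^h(q)=\sum_{i=1}^Nh^{\alpha_i-1}V_i(q-hc_i).
\]
As $h\to0$, $V^h$ converges to $W^0$ in $C^2$ on compact subsets of $\R^2\setminus\{0\}$.
The limit problem is a rescaling of \eqref{eq:motion}. Choose $n$ of its orbits $\gamma_j$
with $j\ge j_0$. Over a full period their non-trivial multipliers are
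$e^{\pm4\pi i\omega_j}$, which are not real because $\omega_j$ is irrational. The local
return maps are area-preserving and converge in $C^1$ as $h\to0$. By the implicit function
theorem the $n$ orbits persist for small $h$, and their multipliers remain non-real and of
modulus one.
\end{proof}

\end{document}
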